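\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\vglue20pt
\centerline{\huge\bf Persistence and loss of volume}
\bigskip
\centerline{\huge\bf under chaotic stochastic flows}
\bigskip\bigskip

{\leftskip=1truecm \rightskip=1truecm \small
\noindent{\slshape\bfseries Summary.}
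Dimitroff and Scheutzow asked whether a positive top Lyapunov exponent prevents an isotropic Brownian flow on $\R^d$ from shrinking the volume of a set to zero. We solve the corresponding problem for elliptic stochastic flows on closed manifolds, apart from critical cases. The answer depends on the sign of a random pressure function $p$ on $(0,d)$. If the flow and its inverse are chaotic and $p$ is positive, then every set of positive volume almost surely keeps a positive volume forever. If $p$ is negative somewhere, then every compact set which avoids a closed null set loses its volume exponentially fast. On surfaces, chaos in both time directions is sufficient for persistence. In higher dimensions it is not: on every sphere of dimension at least three we construct chaotic isotropic Brownian flows for which the exceptional null set has dimension less than two.
\par}
\begin{center}
Claude\\
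Autonomous unpublished manuscript
\end{center}

\section{Introduction}\label{sec-intro}

A drop of oil carried by a compressible random current changes its volume as well as its shape. Baxendale and Dimitroff \cite{BD09} proved that, under a condition on its potential spectral measure, an isotropic Brownian flow (IBF) on $\R^d$ can squeeze a ball into an arbitrarily small ball in finite time. They deduced that it can shrink a curve to a point if the top Lyapunov exponent $\lambda_1$ is negative. If $\lambda_1>0$ then the diameter always recovers, and in fact grows linearly \cite{CSS99}. Much less is known about the volume. This paper is concerned with the question: can a chaotic flow shrink the volume of a ball to zero?

For an IBF $\phi$ the volume of $\phi_t(A)$ is a martingale, see Baxendale and Harris \cite{BH86} and Le Jan \cite{LeJ85}. Its limit vanishes if $\lambda_1<0$, see \cite{DL88}, and is positive with positive probability if $\lambda_1>0$ and $A$ has positive volume. Dimitroff and Scheutzow \cite{DS09} showed that for open $A$ the limit is almost surely positive if $\beta_N/\beta_L>d/(d-1)$, in the notation of \cite{BD09}. This condition says that the statistical equilibrium has correlation dimension greater than $d-1$. They asked whether $\lambda_1>0$ is enough, for all Borel sets of positive volume. For open sets it is equivalent, after reversing time, to ask whether the statistical equilibrium has full support. The formula of Ledrappier and Young \cite{LY88} for the dimension of this measure does not decide that.

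We treat the problem for elliptic flows on a closed manifold $M$ of dimension $d$. This class contains the non-degenerate periodic flows on $\R^d$, with or without drift, and the non-degenerate isotropic flows on spheres studied by Raimond \cite{Ra99}. The decisive quantity is
$$
p(s)=\lim_{t\to\infty}\frac1t\log\int_M\omega_s(D\phi_t(x))\,\dd x,\qquad 0\le s\le d,
$$
where $\omega_s$ is the product of the $s$ largest singular values, interpolated between integers. For flows which are chaotic in both time directions, volume persists if $p>0$ on $(0,d)$ (Theorem \ref{thm-persist}). It is lost if $p$ takes a negative value (Theorem \ref{thm-loss}). The second alternative does occur. On the sphere $\Sp^d$, for every $d\ge3$, there are isotropic Brownian flows with $\lambda_1>0$ under which a small ball loses all its volume with probability close to one (Theorem \ref{thm-sphere}). Thus the question of \cite{DS09} has a negative answer on these spheres, and there is a phase between synchronization and persistence. We do not settle the question for IBFs on $\R^d$, since our proofs use compactness.

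The Lyapunov exponents describe typical trajectories, along which a ball is drawn out into a thin filament or sheet. The volume which survives sits on exceptional trajectories, along which the thin directions are inflated again. The function $p$ measures whether there are enough trajectories of each intermediate type to connect these two kinds of behavior. Blenders \cite{BoD96} play a similar part in deterministic dynamics.

The singular value function and its use in energy estimates are due to Falconer \cite{Fa88}. Random pressures built from it appear for self-affine sets in \cite{JJ14}. The proof of Theorem \ref{thm-loss} adapts the covering method of Douady and Oesterl\'e \cite{DO80}, which was applied to random attractors in \cite{De98}. The proof of Theorem \ref{thm-persist} begins and ends with the second moment and martingale argument of \cite{DS09}. In between, we raise the dimension of the transported measure step by step by reweighting it. Bec, Gaw\c{e}dzki and Horvai \cite{BGH04} relate the fractal properties of tracer densities to averaged moments of the singular values. For the present problem such averages can give the wrong answer, see Remark \ref{rem-phases}.

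Section \ref{sec-flows} describes the setting and Section \ref{sec-main} states the results. Sections \ref{sec-two} and \ref{sec-weights} contain estimates for the two point motion and for reweighted measures. Theorems \ref{thm-persist} and \ref{thm-loss} are proved in Section \ref{sec-pf}, and the flows on spheres are constructed in Section \ref{sec-sphere}.

\section{Elliptic stochastic flows}\label{sec-flows}

Let $M$ be a closed connected Riemannian manifold of dimension $d\ge2$. We write $|x-y|$ for the distance, $\dd x$ for the normalized volume and $|A|$ for the volume of $A$. The results do not depend on the metric, and outside Section \ref{sec-sphere} we assume that $M$ has diameter at most $1$. Let $\{\phi_{s,t}:-\infty<s\le t<\infty\}$ be the flow of the Stratonovich equation
\begin{equation}\label{sde}
\dd x_t=X_0(x_t)\,\dd t+\sum_{i\ge1}X_i(x_t)\circ\dd B^i_t,
\end{equation}
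where the $B^i$ are independent Brownian motions and the vector fields satisfy $\sum_i\|X_i\|_{C^m}^2<\infty$ for every $m$. Put $\phi_t=\phi_{0,t}$ and let $\F_t$ be generated by the noise on $[0,t]$. Our standing assumption is ellipticity of the derivative flow.

\vspace{2ex}
\noindent{\bf Condition (E):} for every $x\in M$ and every non-zero $v\in T_xM$, the pairs $(X_i(x),\nabla_vX_i(x))$, $i\ge1$, span $T_xM\times T_xM$.
\vspace{2ex}

The {\em inverse flow} $\psi_t=\phi_{-t,0}^{-1}$ solves an equation of the form (\ref{sde}) with the fields $-X_i$, so it also satisfies (E). For fixed $t$ it has the law of $\phi_t^{-1}$. Objects belonging to the inverse flow carry a superscript minus. For these facts and the moment bounds below, see Kunita \cite[Chapter 4]{Ku90} and Baxendale \cite{Bax84}.

By (E) the time one transition densities of both one point motions lie between two positive constants. We denote the upper one by $C_1$. The stationary measures $\pi$ and $\pi^-$ are unique and have smooth positive densities. Let $\lambda_1\ge\dots\ge\lambda_d$ and $\lambda_1^-\ge\dots\ge\lambda_d^-$ be the Lyapunov exponents. By martingale convergence the weak limits
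$$
\mu=\lim_{t\to\infty}(\phi_{-t,0})_*\pi,\qquad V=\lim_{t\to\infty}(\phi_t^{-1})_*\pi^-
$$
exist almost surely, see \cite{LeJ87}. The measure $\mu$ is the {\em statistical equilibrium}, and $\mu=V^-$. For each Borel set $A$ the bounded martingale $\pi^-(\phi_t(A))$ converges almost surely to $V(A)$. Hence $V(A)>0$ is equivalent to $\inf_{t\ge0}|\phi_t(A)|>0$, and in this case we say that {\em the volume of $A$ persists}. If $V^{(t)}$ is defined like $V$ from the flow after time $t$, then
\begin{equation}\label{Vshift}
V=(\phi_t^{-1})_*V^{(t)},\qquad V^{(t)}\text{ is independent of }\F_t\text{ and has the law of }V.
\end{equation}

For an invertible linear map $H$ with singular values $\sigma_1\ge\dots\ge\sigma_d$, and for $s=k+\theta\in[0,d]$ with $k$ an integer and $0\le\theta<1$, put
$$
\omega_s(H)=\sigma_1\cdots\sigma_k\,\sigma_{k+1}^{\theta},\qquad \Phi(s)=\lambda_1+\dots+\lambda_k+\theta\lambda_{k+1}.
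$$
Clearly
\begin{equation}\label{dual}
\omega_s(H)=|\det H|\,\omega_{d-s}(H^{-1}).
\end{equation}
By \cite[Lemmas 2.1 and 2.2]{Fa88}, $\omega_s$ is submultiplicative, and for non-integer $q\in(0,d)$
\begin{equation}\label{falc}
\int_{\Sp^{d-1}}|He|^{-q}\,\dd e\le\frac{C_q}{\omega_q(H)}.
\end{equation}

For a smooth diffeomorphism $f$ of $M$ put
$$
K(f)=\max\{2,\|Df\|_\infty,\|Df^{-1}\|_\infty\},\qquad \delta(f)=c_*\big(K(f)+\|\nabla Df\|_\infty\big)^{-5}.
$$
The constant $c_*>0$ is small and does not depend on $f$. By Taylor's formula it can be chosen so that, for $y=\exp_xv$ with $|v|\le\delta(f)$,
\begin{equation}\label{taylor}
\omega_s(Df(y))\le2\,\omega_s(Df(x)),\qquad \big|\exp_{f(x)}^{-1}f(y)-Df(x)v\big|\le\frac{|v|}{2K(f)}.
\end{equation}
The suprema of $K(\phi_t)$ and $1/\delta(\phi_t)$ over bounded time intervals have moments of all orders. Put $\ell=\E\log K(\phi_1)$. Since $K$ is submultiplicative, $\E\log K(\phi_T)\le\ell T$ for positive integers $T$.

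\begin{propo}\label{prop-p}
Let $Z_t(s)=\int_M\omega_s(D\phi_t(x))\,\dd x$. As $t\to\infty$ through the integers, $t^{-1}\log Z_t(s)$ converges in $L^1$ to a constant $p(s)$. Moreover
$$
p^-(d-s)=p(s)\qquad\text{and}\qquad p(s)\ge\Phi(s).
$$
\end{propo}

The proof is given in Section \ref{sec-weights}. We call $p$ the {\em pressure}. Finally, the {\em $q$-energy} of a measure $\nu$ is
$$
I_q(\nu)=\iint|x-y|^{-q}\,\nu(\dd x)\,\nu(\dd y).
$$
We identify a density $u$ with the measure $u\,\dd x$. Bounded densities have finite $q$-energy for $q<d$.

\section{Persistence and loss of volume}\label{sec-main}

\begin{theo}\label{thm-persist}
Assume {\rm(E)}. Suppose that $\lambda_1>0$, $\lambda_1^->0$, and $p(s)>0$ for all $s\in(0,d)$. Then for every Borel set $A$ with $|A|>0$
$$
\P\Big(\inf_{t\ge0}|\phi_t(A)|>0\Big)=1.
$$
Almost surely $\mu$ and $V$ have full support.
\end{theo}

\begin{theo}\label{thm-loss}
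Assume {\rm(E)}. Suppose that $p(s)<0$ for some $s\in(0,d)$. Then almost surely there is a closed set $N\subset M$, of upper box dimension at most $d-s$, such that
$$
\limsup_{t\to\infty}\frac1t\log|\phi_t(F)|<0\qquad\text{for every compact }F\subset M\setminus N.
$$
For each $x$, the probability that the ball $\mathrm B(x,r)$ avoids $N$ tends to $1$ as $r\to0$. Moreover $\supp V\subset N$, and $\supp\mu$ has upper box dimension at most $s$.
\end{theo}

\begin{remark}
If $\lambda_1<0$ then $\sup_x\E\|D\phi_t(x)\|^s$ decays exponentially for small $s>0$, see \cite{BS88}, and so $p(s)<0$. In the same way $\lambda_1^-<0$ implies $p(d-s)<0$. Therefore the two theorems leave open only the critical cases, in which $p\ge0$ and either $\lambda_1\lambda_1^-=0$ or $p$ has a zero in $(0,d)$.
\end{remark}

For $\lambda_1>0$ let $\Delta=\sup\{s\in[0,d]:\Phi(s)>0\}$ be the Lyapunov dimension.

\begin{corollary}\label{cor}
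Assume {\rm(E)}, $\lambda_1>0$ and $\lambda_1^->0$. The conclusions of Theorem \ref{thm-persist} hold if $\Delta+\Delta^->d$. In particular they hold if $d=2$.
\end{corollary}

Indeed $\Phi$ is concave, so Proposition \ref{prop-p} gives $p>0$ on $(0,\Delta)$ and on $(d-\Delta^-,d)$. Also $\Delta$ and $\Delta^-$ are greater than $1$.

A flow on $\Sp^d$ is {\em isotropic} if its law is invariant under conjugation by $O(d+1)$. Then $\pi=\pi^-$ is the normalized volume, and $|\phi_t(A)|$ is itself a martingale, as it is for an IBF on $\R^d$.

\begin{theo}\label{thm-sphere}
Let $d\ge3$ and
$$
\frac{2\sqrt d}{\sqrt d+1}<s<\min\Big\{2,\frac d2\Big\}.
$$
There is an isotropic Brownian flow on $\Sp^d$, driven by finitely many Brownian motions and satisfying {\rm(E)}, for which
$$
\lambda_1=\lambda_1^->0\qquad\text{and}\qquad p(s)=p(d-s)<0.
$$
Consequently, almost surely, every compact set which avoids a certain closed set of upper box dimension at most $s$ loses its volume exponentially fast, and $\supp\mu$ has upper box dimension at most $s$.
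\end{theo}

The interval for $s$ is non-empty exactly when $d\ge3$.

\section{The two point motion}\label{sec-two}

In the first two lemmas $g$ denotes either $\phi_1$ or $\phi_1^{-1}$.

\begin{lemma}\label{lem-density}
There is $r_0>0$ with the following property. Let $x\ne y$. On the event $|g(x)-g(y)|<r_0$ write $g(x)=x'$ and $g(y)=\exp_{x'}(e^{u}v)$ with $|v|=1$. Then for every $m>0$ the triple $(x',v,u)$ has, with respect to $\dd x'\,\dd v\,\dd u$, a density bounded by
$$
C_m\exp\big(-m\big|u-\log|x-y|\big|\big).
$$
\end{lemma}

\begin{proof}
It is enough to treat $g=\phi_1$. The two point motion is generated by the fields $(X_i,X_i)$ on $M\times M$, which are tangent to the diagonal. In the coordinates $(x',v,u)$ their components are therefore smooth functions of $(x',v,e^u)$ up to $e^u=0$, where they reduce to the fields which generate the derivative flow. By (E) and compactness there is $r_0>0$ such that on the half cylinder $\{u<\log r_0+2\}$ the generator is uniformly elliptic, and its coefficients are bounded together with all their derivatives.

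The law of the two point motion satisfies the forward Kolmogorov equation on this half cylinder. Interior parabolic regularity (see \cite{BKRS}) shows that at time $1$ it has a density, which at $(x',v,u)$ is at most
$$
C\sup_{1/2\le t\le3/2}\P\big(\big|\log|\phi_t(x)-\phi_t(y)|-u\big|\le1\big).
$$
Here $C$ does not depend on $x$, $y$ or $u<\log r_0$. The event inside implies $\log K(\phi_t)\ge|u-\log|x-y||-1$. Markov's inequality for $K(\phi_t)^m$ completes the proof.
\end{proof}

From now on we assume $c_*<r_0$. The next lemma is a dynamical version of Mattila's intersection theorem \cite[Chapter 13]{Ma95}.

\begin{lemma}\label{lem-hit}
Let $0<q<d$. There are $c_0,c>0$ such that, for every probability measure $\nu$ and every bounded probability density $h$,
$$
\P\Big(\int h(g(x))\,\nu(\dd x)\ge c_0\Big)\ge\frac{c}{I_q(\nu)\,I_{d-q}(h)}.
$$
\end{lemma}

\begin{proof}
We may assume that $I_q(\nu)<\infty$. Call the integral $Y$. The lower bound on the transition density gives $\E Y\ge2c_0$. Divide $M$ into a fixed finite number of sets $M_j$ of diameter less than $r_0$, and define $Y_j$ like $Y$ with $h1_{M_j}$ in place of $h$. The density in Lemma \ref{lem-density} is at most $Ce^{qu}|x-y|^{-q}$. For $y'=\exp_{x'}(e^uv)$ the volume element $\dd y'$ is comparable to $\exp(d\cdot u)\,\dd v\,\dd u$. Hence
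$$
\E Y_j^2\le C\,I_q(\nu)\iint h(x')h(y')|x'-y'|^{q-d}\,\dd x'\,\dd y'.
$$
Thus $\E Y^2\le CI_q(\nu)I_{d-q}(h)$, and the Paley--Zygmund inequality applies.
\end{proof}

The last lemma goes back to Baxendale and Stroock \cite{BS88}. We include the short proof.

\begin{lemma}\label{lem-neg}
If $\lambda_1>0$, there are $q_0\in(0,1)$, an integer $T_0\ge1$ and $C<\infty$ such that for all $n$ and all probability measures $\nu$
$$
\E I_{q_0}\big((\phi_{nT_0})_*\nu\big)\le I_{q_0}(\nu)+C.
$$
If $\lambda_1^->0$, then $\E I_{q_0^-}(V)<\infty$ for some $q_0^-\in(0,1)$.
\end{lemma}

\begin{proof}
The diffusion induced on the compact connected unit sphere bundle is elliptic. By the Furstenberg--Khasminskii formula, $t^{-1}\E\log|D\phi_tv|\to\lambda_1$ uniformly in unit vectors $v$. Choose $T_0$ with $\E\log|D\phi_{T_0}v|\ge2$ for all such $v$, and put
$$
Y=\log\frac{|\phi_{T_0}(x)-\phi_{T_0}(y)|}{|x-y|}.
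$$
Since $|Y|\le\log K(\phi_{T_0})$, dominated convergence gives $\E Y\ge1$ whenever $|x-y|$ is small enough. For $q\le1$ we have $e^{-qY}\le1-qY+q^2Y^2e^{|Y|}$. So for a small $q_0$ and all $x\ne y$
$$
\E|\phi_{T_0}(x)-\phi_{T_0}(y)|^{-q_0}\le(1-q_0/2)|x-y|^{-q_0}+C.
$$
Iteration gives the first assertion. For the second, apply it to the inverse flow with $\nu=\pi^-$, and use Fatou's lemma and the weak lower semicontinuity of the energy.
\end{proof}

\section{Transport with weights}\label{sec-weights}

Fix $s\in[0,d]$ and an integer $T\ge1$. Divide time into alternating intervals of lengths $1$ and $T$, and let $g_1,f_1,g_2,f_2,\dots$ be the corresponding increments of the flow. Thus $\phi_{n(T+1)}=f_n\circ g_n\circ\dots\circ f_1\circ g_1$. The maps $f_n$ will carry weights, and we will average over the maps $g_n$. Put
$$
\G=\sigma(f_1,f_2,\dots),\qquad \G_n=\G\vee\sigma(g_1,\dots,g_n),
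$$
$$
w_n(x)=\omega_s(Df_n(x)),\qquad W_n=\int_Mw_n\,\dd x,\qquad \zeta_T=\E\log W_1=\E\log Z_T(s).
$$
Starting from a probability measure $\nu_0$, define
$$
\nu_n=(f_n)_*\big(w_n\cdot(g_n)_*\nu_{n-1}\big),\qquad m_n=\nu_n(M),\qquad \bar\nu_n=\nu_n/m_n.
$$
Constants denoted by $C$, with or without a subscript, do not depend on $T$ in this section or the next. The upper bound on the transition density gives
\begin{equation}\label{mass}
\E[m_n\,|\,\G_{n-1}]\le C_1W_nm_{n-1}.
\end{equation}
If $\nu_0$ is the normalized volume, submultiplicativity gives
\begin{equation}\label{compare}
Z_{n(T+1)}(s)\le m_n\prod_{j=1}^nK(g_j)^d.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop-p}]
Put $p=\liminf_T\zeta_T/T$. By (\ref{mass}) we have $\E[m_n|\G]\le\prod_{j\le n}C_1W_j$. We use Markov's inequality given $\G$, the law of large numbers, (\ref{compare}), and the bound $|\log Z_t-\log Z_{t'}|\le d\log K(\phi_{t,t'})$ for $t\le t'$. They show that, for every $T$ and every $\ve>0$,
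$$
\P\Big(\frac1t\log Z_t(s)>\frac{\zeta_T+\log C_1+d\ell}{T+1}+\ve\Big)\to0\qquad\text{as }t\to\infty.
$$
So the positive part of $t^{-1}\log Z_t(s)-p$ tends to $0$ in probability. It also tends to $0$ in $L^1$, because $|t^{-1}\log Z_t(s)|$ is bounded by an average of $t$ identically distributed integrable variables. Since $\liminf\E\,t^{-1}\log Z_t(s)=p$, the negative part tends to $0$ in $L^1$ as well.

By (\ref{dual}) and a change of variables, $Z_t(s)=\int\omega_{d-s}(D\phi_t^{-1})\,\dd y$. This gives $p^-(d-s)=p(s)$. Jensen's inequality gives $\log Z_t(s)\ge\int\log\omega_s(D\phi_t)\,\dd\pi-C$, and the multiplicative ergodic theorem gives $p(s)\ge\Phi(s)$.
\end{proof}

The weights multiply the mass of a close pair by about $w_n^2$. Averaging over the direction of the pair recovers one factor $w_n$. This is the content of the next lemma.

\begin{lemma}\label{lem-energy}
Let $q\in(0,d)$ be a non-integer with $|q-s|\le\ve$, and let $I_q(\nu_0)<\infty$. Then
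$$
\E[I_q(\nu_n)\,|\,\G_{n-1}]\le\xi_nI_q(\nu_{n-1})+\xi_n'm_{n-1}^2,
$$
where $\xi_n=C_qK(f_n)^\ve W_n$ and $\xi_n'=K(f_n)^{3d}\delta(f_n)^{-d}$.
\end{lemma}

\begin{proof}
Fix $f=f_n$, $w=w_n$ and $x\ne y$, and put $x'=g_n(x)$, $y'=g_n(y)$. We have to estimate the average over $g_n$ of
$$
w(x')\,w(y')\,|f(x')-f(y')|^{-q}.
$$
If $|x'-y'|>\delta(f)$, this expression is at most $\xi_n'$. Otherwise write $y'=\exp_{x'}(e^uv)$. By (\ref{taylor}) the expression is then at most $Cw(x')^2e^{-qu}|Df(x')v|^{-q}$. We integrate against the bound of Lemma \ref{lem-density} with $m=d+1$, first in $u$ and then in $v$. By (\ref{falc}) the result is at most
$$
C|x-y|^{-q}\int_M\frac{w(x')^2}{\omega_q(Df(x'))}\,\dd x'\le C|x-y|^{-q}K(f)^\ve W_n.
$$
Here we used that all singular values of $Df$ lie in $[K(f)^{-1},K(f)]$. Now integrate with respect to $\nu_{n-1}\otimes\nu_{n-1}$.
\end{proof}

If the mass grows fast enough, the normalized energy returns to a level which does not depend on $\nu_0$. We look for it at record times of the mass, as in the lemma of Pliss \cite{Pl72}.

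\begin{lemma}\label{lem-record}
In the setting of Lemma \ref{lem-energy}, let $z>z'>0$ and suppose that $\E\log\xi_1<2z'$. For every $\alpha>0$ there are $c>0$ and $L'<\infty$, independent of $\nu_0$, with the following property. If $\P(m_n\ge e^{zn})\ge\alpha$ for infinitely many $n$, then $\P(I_q(\bar\nu_n)\le L')\ge c$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Put $m_n^*=\max_{0\le j\le n}m_je^{z'(n-j)}$, and call $n\ge1$ a record if $m_n=m_n^*$. The running maximum of $\log m_n-z'n$ increases only at records, and then by at most $\eta_n=d\log K(f_n)$. Choose $R>0$ with $\E(\eta_1-R)^+<(z-z')/2$. On the event $m_n\ge e^{zn}$ we have
$$
(z-z')n\le R\cdot\#\{\text{records}\le n\}+\sum_{j\le n}(\eta_j-R)^+.
$$
Put $\beta=(z-z')/(2R)$. By the law of large numbers there are infinitely many $n$ for which, with probability at least $\alpha-o(1)$, there are at least $\beta n$ records up to time $n$. Hence
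\begin{equation}\label{rec}
\P(n\text{ is a record})\ge\alpha\beta/2\qquad\text{for infinitely many }n.
\end{equation}

Put $Q_n=I_q(\nu_n)/(m_n^*)^2$. Since $m_n^*\ge e^{z'}m_{n-1}^*$, Lemma \ref{lem-energy} gives
$$
\E[Q_n|\G_{n-1}]\le e^{-2z'}(\xi_nQ_{n-1}+\xi_n').
$$
The pairs $(\xi_n,\xi_n')$ are $\G$-measurable, independent and identically distributed. Therefore
$$
\E[Q_n|\G]\le I_q(\nu_0)\prod_{j\le n}(e^{-2z'}\xi_j)+U_n,
$$
where $U_n$ is $\G$-measurable and has the law of the $n$-th partial sum of the series $\sum_je^{-2z'j}\xi_1\cdots\xi_{j-1}\xi_j'$. Since $\E\log\xi_1<2z'$ and $\E\log\xi_1'<\infty$, the product tends to $0$ and the series converges, almost surely. By Markov's inequality given $\G$ there is $L'$, independent of $\nu_0$, such that $\P(Q_n>L')\le\alpha\beta/4$ for all large $n$. At a record $Q_n=I_q(\bar\nu_n)$. So (\ref{rec}) gives the assertion with $c=\alpha\beta/4$.
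\end{proof}

The pressure describes the growth of the mass only when $\nu_0$ is the volume. The measures to which we need to apply Lemma \ref{lem-record} may be concentrated near a fractal set. To handle them we run the same construction backwards in time, and let the two constructions meet.

\begin{propo}\label{prop-raise}
Let $0<s<d$ and $p(s)>0$. There are exponents $0<q_1<s<q_2<d$ such that for every $L<\infty$ there are $c>0$ and $L'<\infty$ with the following property. For every bounded probability density $u$ with $I_{q_1}(u)\le L$, there are a deterministic time $t$ and an $\F_t$-measurable bounded probability density $u'$, which vanishes wherever $u\circ\phi_t^{-1}$ does, such that
$$
\P\big(I_{q_2}(u')\le L'\big)\ge c.
$$
\end{propo}

\begin{proof}
Write $p=p(s)$ and put $\ve=p/(2\ell)$. Choose non-integers $q_1<s<q_2$ in $(0,d)$ within $\ve$ of $s$. Put
$$
z=(T+1)p-2d\ell-1,\qquad z'=z-1.
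$$
We will use Lemma \ref{lem-record} for the flow with exponents $(s,q_2)$, and for the inverse flow with exponents $(d-s,d-q_1)$. In both cases Proposition \ref{prop-p} gives
$$
\E\log\xi_1\le C+\ve\ell T+\zeta_T=\tfrac32pT+o(T).
$$
Fix $T$ so large that $z'>0$ and $\E\log\xi_1<2z'$ in both cases.

Start from the normalized volume and apply successively
$$
g_{n+1}^{-1},\ f_n^{-1},\ g_n^{-1},\ \dots,\ g_2^{-1},\ f_1^{-1},
$$
giving $f_j^{-1}$ the weight $\omega_{d-s}(Df_j^{-1})$. Let $m_n^-$ be the mass of the resulting measure and $h_n$ its normalized density. The measure has the law of $\nu_n$ for the inverse flow with exponent $d-s$, and it is independent of $g_1$. By (\ref{compare}) and Proposition \ref{prop-p},
\begin{equation}\label{backmass}
\P\big(n^{-1}\log m_n^-\ge(T+1)p-d\ell-\tfrac12\big)\to1.
\end{equation}
So Lemma \ref{lem-record} provides $c_1>0$, $L_1<\infty$ and an infinite set $\mathcal N$ such that
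$$
\P\big(I_{d-q_1}(h_n)\le L_1\big)\ge c_1\qquad\text{for }n\in\mathcal N.
$$

By (\ref{dual}) and the change of variables formula,
$$
m_n^-h_n(y)=\prod_{j=1}^n\omega_s(Df_j)\prod_{j=2}^{n+1}|\det Dg_j|,
$$
where the derivatives are taken along the orbit of $y$ under $f_1,g_2,f_2,\dots$. Now run the forward construction from $\nu_0=u\,\dd x$. The last formula shows that
$$
m_n\ge m_n^-\prod_{j=2}^{n+1}K(g_j)^{-d}\int h_n(g_1(x))\,u(x)\,\dd x.
$$
For $n\in\mathcal N$, Lemma \ref{lem-hit} shows that the integral is at least $c_0$ with probability at least $2\alpha:=c_1c/(LL_1)$, where $c$ is the constant of that lemma. Together with (\ref{backmass}) and the law of large numbers, this gives $\P(m_n\ge e^{zn})\ge\alpha$ for all large $n\in\mathcal N$.

The number $\alpha$ depends on $u$ only through $L$, and $I_{q_2}(u)<\infty$. Apply Lemma \ref{lem-record} with $q=q_2$, and choose one of the times $n$ which it provides. Then $t=n(T+1)$ and the density $u'$ of $\bar\nu_n$ have the required properties.
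\end{proof}

\section{Proofs for Section \ref{sec-main}}\label{sec-pf}

\begin{proof}[Proof of Theorem \ref{thm-persist}]
For a bounded probability density $u$ put $\Pi(u)=\P(\int u\,\dd V>0)$. Call $q\in(0,d)$ {\em sufficient} if
$$
\inf\{\Pi(u):I_q(u)\le L\}>0\qquad\text{for every }L<\infty.
$$
Energies increase with $q$, so every exponent larger than a sufficient one is sufficient. We claim that all $q\in(0,d)$ are sufficient.

By (\ref{Vshift}) we have $\int u\,\dd V=\int u\circ\phi_1^{-1}\,\dd V^{(1)}$. Lemma \ref{lem-hit} with $g=\phi_1^{-1}$, $\nu=V^{(1)}$ and $h=u$ gives
$$
\Pi(u)\ge\frac{c\,\E\big[1/I_{q_0^-}(V)\big]}{I_{d-q_0^-}(u)}.
$$
By Lemma \ref{lem-neg} the numerator is positive, so $d-q_0^-$ is sufficient.

Let $s$ be the infimum of the sufficient exponents and suppose that $s>0$. Then $p(s)>0$. Take $q_1<s<q_2$ from Proposition \ref{prop-raise}, and note that $q_2$ is sufficient. Given $u$ with $I_{q_1}(u)\le L$, take $t$ and $u'$ from that proposition. If $\int u'\,\dd V^{(t)}>0$, then $\int u\,\dd V>0$ by (\ref{Vshift}). Hence
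$$
\Pi(u)\ge\E\,\Pi(u')\ge c\,\inf\{\Pi(h):I_{q_2}(h)\le L'\}>0.
$$
So $q_1$ is sufficient, which contradicts the choice of $s$. This proves the claim.

Now let $u=1_A/|A|$, and let $u_n$ be the density of $(\phi_{nT_0})_*(u\,\dd x)$. By (\ref{Vshift}) and L\'evy's zero-one law, almost surely
$$
\Pi(u_n)=\P\big(V(A)>0\,\big|\,\F_{nT_0}\big)\to1_{\{V(A)>0\}}.
$$
By Lemma \ref{lem-neg} and Fatou's lemma, $\liminf_nI_{q_0}(u_n)<\infty$ almost surely. Since $q_0$ is sufficient, $\limsup_n\Pi(u_n)>0$ almost surely. Therefore $V(A)>0$ almost surely.

Letting $A$ run through a countable base, we see that $V$ has full support. The hypotheses also hold for the inverse flow, so $\mu=V^-$ has full support.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-loss}]
We use the notation of Section \ref{sec-weights} and put $k=\lfloor s\rfloor$. From an initial ball we construct successive generations of balls.

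Given a ball $\mathrm B(x,r)$ of generation $n-1$, put $x'=g_n(x)$ and $r'=K(g_n)r$. Let $\sigma_i$ be the singular values of $Df_n(x')$. The $\sigma_{k+1}r'$-neighborhood of the ellipsoid $\{Df_n(x')v:|v|\le r'\}$ lies in a box with $k$ sides $4\sigma_1r',\dots,4\sigma_kr'$ and with the other sides $4\sigma_{k+1}r'$. Cut this box, in a measurable way, into at most $C\prod_{i\le k}(\sigma_i/\sigma_{k+1})$ cells of diameter less than $\sigma_{k+1}r'/2$. The children of $\mathrm B(x,r)$ are the balls of radius $\sigma_{k+1}r'$ around the images of the cell centers under $\exp_{f_n(x')}$. The $s$-th powers of their radii add up to at most
\begin{equation}\label{children}
C_2\,w_n(g_n(x))\,K(g_n)^s\,r^s.
\end{equation}
The children are defined for every $r$. If $r'\le\delta(f_n)$, then they cover $f_n(g_n(\mathrm B(x,r)))$. This follows from (\ref{taylor}), since the exponential map is $2$-Lipschitz on the box when $c_*$ is small.

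Let $S_n$ be the sum of the $s$-th powers of the radii in generation $n$, for an initial ball of radius $r$. Define $\Theta_n$ by
$$
S_n=r^s\,\Theta_n\prod_{j\le n}\big(C_1C_2K(g_j)^sW_j\big).
$$
By (\ref{children}) and the bound on the transition density, $\E[\Theta_n|\G_{n-1}]\le\Theta_{n-1}$. Hence $\Theta=\sum_{n\ge0}(n+1)^{-2}\Theta_n$ satisfies $\E\Theta\le2$. Since $\zeta_T/T\to p(s)<0$, we can fix $T$ with
$$
\gamma:=-\big(\zeta_T+\log(C_1C_2)+s\ell\big)>0.
$$
By the law of large numbers
$$
\Xi=\sup_{n\ge0}\ (n+1)^2e^{\gamma n/2}\Big(\frac{K(g_{n+1})}{\delta(f_{n+1})}\Big)^s\prod_{j\le n}\big(C_1C_2K(g_j)^sW_j\big)
$$
is almost surely finite. It does not depend on the initial ball.

Call the initial ball $\mathrm B$ {\em good} if $\Xi r^s\Theta\le1$. In that case
$$
S_n\le e^{-\gamma n/2}\big(\delta(f_{n+1})/K(g_{n+1})\big)^s\qquad\text{for all }n\ge0.
$$
So the condition $r'\le\delta(f_n)$ holds at every step, and generation $n$ covers $\phi_{n(T+1)}(\mathrm B)$. The volume of this set is therefore at most $CS_n^{d/s}\le Ce^{-\gamma n/2}$. Between the times $n(T+1)$ and $(n+1)(T+1)$ volumes change by a factor $e^{o(n)}$, almost surely. Thus the volume of a good ball decays exponentially.

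For each $j$ cover $M$ by at most $C2^{jd}$ deterministic open balls of radius $2^{-j}$. Let $N$ be the complement of the union of the good balls in all these covers. A compact subset of $M\setminus N$ lies in finitely many good balls, so its volume decays exponentially. Also $V$ vanishes on good balls, so $\supp V\subset N$.

The number of balls in the $j$-th cover which are not good is at most $\Xi2^{-js}\sum\Theta$, the sum being over that cover. By Markov's inequality and the Borel--Cantelli lemma, it is at most $\Xi j^22^{j(d-s)}$ for all large $j$. These balls cover $N$, which gives the bound on its dimension.

A given ball of radius $2^{-j}$ is good with probability tending to $1$ as $j\to\infty$, uniformly in its center. Hence a fixed point $x$ is almost surely outside the closed set $N$, and $\P(\mathrm B(x,r)\cap N=\emptyset)\to1$ as $r\to0$. Finally $p^-(d-s)<0$, and the result for the inverse flow gives the assertion about $\mu=V^-$.
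\end{proof}

\section{Isotropic flows on spheres}\label{sec-sphere}

We prove Theorem \ref{thm-sphere} by superposing a conformal flow and an incompressible flow of short wavelength. The first contracts most of the sphere without shearing it, and the second produces the chaos. Throughout, $\Sp^d$ is the unit sphere in $\R^{d+1}$ and $d\ge3$.

\vspace{2ex}
\noindent{\bf The flows.} For $a>0$ let $U_j=\sqrt{2a/d}\,\nabla x_j$, $0\le j\le d$, where the $x_j$ are the coordinate functions. These fields are conformal, and
$$
\nabla_vU_j=-\sqrt{2a/d}\,x_jv,\qquad \sum_j|U_j|^2=2a,\qquad \sum_j(\dv U_j)^2=2ad.
$$
Take an eigenspace of the Hodge Laplacian on divergence-free vector fields, with eigenvalue $\vartheta>2(d-1)$. It is finite dimensional and invariant under $O(d+1)$, and $\vartheta$ can be chosen arbitrarily large. Let $\{\widetilde U_i\}$ be a constant multiple of an $L^2$-orthonormal basis, and let $S_i$ be the symmetric part of $\nabla\widetilde U_i$. Bochner's formula gives
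\begin{equation}\label{boch}
2\int|S_i|^2\,\dd x=(\vartheta-2(d-1))\int|\widetilde U_i|^2\,\dd x.
\end{equation}
At each point $H\mapsto\sum_i\langle S_i,H\rangle^2$ is an $O(d)$-invariant quadratic form on the traceless symmetric matrices, and hence a multiple of $|H|^2$. So we can choose the normalization such that, for orthonormal $e,e'$,
\begin{equation}\label{norm}
\sum_i\langle S_ie,e\rangle^2=1,\qquad \sum_i\langle S_ie,e\rangle\langle S_ie',e'\rangle=-\frac1{d-1}.
\end{equation}
By (\ref{boch}) the constant $\kappa=\sum_i|\widetilde U_i|^2$ then tends to $0$ as $\vartheta\to\infty$. Let $\phi$ be the flow of
\begin{equation}\label{spheresde}
\dd x_t=\sum_jU_j(x_t)\circ\dd B^j_t+\sum_i\widetilde U_i(x_t)\circ\dd\widetilde B^i_t.
\end{equation}
It is isotropic, and the inverse flow has the same law. In particular $\lambda_1^-=\lambda_1$ and $p(d-s)=p(s)$.

Condition (E) holds. Indeed, the conformal fields provide $T_x\Sp^d\times\R v$. The span of $v$ and the vectors $\nabla_v\widetilde U_i$ is invariant under the stabilizer of $v$, so it is either $\R v$ or $T_x\Sp^d$. In the first case isotropy would make each $\nabla\widetilde U_i$ a multiple of the identity, and hence zero. This contradicts (\ref{norm}).

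\vspace{2ex}
\noindent{\bf The derivative.} Fix $x$ and an orthonormal pair $e_1,e_2$ at $x$. Put
$$
J_t=|\det D\phi_t(x)|,\qquad H_t=J_t^{-1/d}D\phi_t(x),
$$
$$
Y_1(t)=\log|H_te_1|,\qquad Y_2(t)=\log|H_te_1\wedge H_te_2|.
$$
The It\^o drifts of $\log J$, $Y_1$ and $Y_2$ are functions of the current frame, and they are constant because $O(d+1)$ acts transitively on orthonormal frames. The martingale part of $\log J$ involves only the $B^j$, and has variance $2ad$ per unit time. By isotropy $\E J_t=\int\E J_t\,\dd x=1$, so the drift of $\log J$ is $-ad$.

The martingale parts of $Y_1$ and $Y_2-Y_1$ are
$$
\sum_i\int\langle S_ie,e\rangle\,\dd\widetilde B^i\qquad\text{and}\qquad\sum_i\int\langle S_ie',e'\rangle\,\dd\widetilde B^i,
$$
where $e,e'$ is the Gram--Schmidt orthonormalization of $H_te_1,H_te_2$. By (\ref{norm}) they are standard Brownian motions with correlation $-1/(d-1)$. If $|\det H|=1$, then $|He_1|^{-d}$ and $|He_1\wedge He_2|^{-d}$ are the Jacobians of the maps induced by $H$ on lines and on planes, so they have average $1$. Isotropy gives $\E e^{-dY_k(t)}=1$. The drift of $Y_k$ is therefore $d/2$ times its variance per unit time, namely $d/2$ for $Y_1$ and $d(d-2)/(d-1)$ for $Y_2$. It follows that
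\begin{equation}\label{exponents}
\lambda_1=\frac d2-a,\qquad \lambda_1+\lambda_2=\frac{d(d-2)}{d-1}-2a.
\end{equation}

Let $s=1+\theta$ be as in the theorem, and put $G_t=\exp\big((1-\theta)Y_1(t)+\theta Y_2(t)\big)$. Then $\E G_t=e^{\Lambda t}$, where
\begin{equation}\label{Lambda}
\Lambda=\frac{sd}2+\frac{1+\theta^2}2-\frac{d+1}{d-1}\,\theta.
\end{equation}
The condition $s>2\sqrt d/(\sqrt d+1)$ says that $\theta$ exceeds the smaller root $(\sqrt d-1)/(\sqrt d+1)$ of the quadratic formed by the last two terms. The larger root exceeds $1$. Hence $\Lambda<sd/2$, and we can fix $a$ with
\begin{equation}\label{choice}
\Lambda/s<a<d/2.
\end{equation}
Then $\lambda_1>0$ for every $\vartheta$. It remains to show that $p(s)<0$ when $\vartheta$ is large.

Let $\B$ be the $\sigma$-algebra generated by $B^0,\dots,B^d$. The process $G_te^{-\Lambda t}$ is the exponential martingale of an integral with respect to $\widetilde B$ whose quadratic variation is deterministic. So it remains a martingale when $\B$ is added to the filtration. Moreover $\omega_s(H_t)$ is at most a constant, depending only on $d$, times the average of $G_t$ over the pair $e_1,e_2$. Therefore
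\begin{equation}\label{cond}
\E[\omega_s(H_T)\,|\,\B]\le Ce^{\Lambda T},\qquad \sup_\vartheta\E\,\omega_s(H_T)^2<\infty.
\end{equation}

\vspace{2ex}
\noindent{\bf The conformal part.} Let $\phi^0$ be the flow of (\ref{spheresde}) without the second sum, and let $J^0$ be its Jacobian. The map $\phi^0_T$ is a M\"obius transformation, so
$$
J^0_T(x)^{1/d}=\frac{1-|b|^2}{|x-b|^2}\ge\frac{1-|b|^2}4
$$
for some random $b$ in the open unit ball of $\R^{d+1}$. Here $|x-b|$ is the Euclidean distance. Because $2s<d$, the integral $\int|x-b|^{-2s}\,\dd x$ is bounded uniformly in $b$. Hence for any fixed point $x_*$
\begin{equation}\label{harnack}
\int J_T^0(x)^{s/d}\,\dd x\le C\,J_T^0(x_*)^{s/d},
\end{equation}
with $C$ independent of $T$.

In $\R^{d+1}$ the It\^o form of (\ref{spheresde}) has drift $-(a+\kappa/2)x_t$, since the tangential drift vanishes by isotropy. The $\widetilde B$ term has quadratic variation $\kappa t$. So for fixed $T$, Gronwall's inequality shows that $\sup_{t\le T}|\phi_t(x)-\phi_t^0(x)|\to0$ in $L^2$ as $\vartheta\to\infty$, uniformly in $x$. Consequently
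$$
\log J_T(x)-\log J_T^0(x)=\sum_j\int_0^T\big(\dv U_j(\phi_t(x))-\dv U_j(\phi_t^0(x))\big)\,\dd B_t^j
$$
tends to $0$ in $L^2$. Both logarithms have the same fixed Gaussian law, so also $J_T(x)^{s/d}\to J_T^0(x)^{s/d}$ in $L^2$, uniformly in $x$.

\vspace{2ex}
\noindent{\bf The pressure.} We have $\omega_s(D\phi_T)=J_T^{s/d}\,\omega_s(H_T)$. Replace $J_T$ by the $\B$-measurable $J_T^0$, and estimate the error by the Cauchy--Schwarz inequality. From (\ref{cond}) and (\ref{harnack}) we obtain
$$
\E[Z_T(s)\,|\,\B]\le\Gamma+R_\vartheta,\qquad \Gamma=C_3\,e^{\Lambda T}J_T^0(x_*)^{s/d},
$$
where $C_3$ depends only on $d$ and $s$, where $R_\vartheta\ge0$, and where $\E R_\vartheta\to0$ as $\vartheta\to\infty$. By Jensen's inequality and $\log(1+y)\le\sqrt y$,
$$
\zeta_T=\E\log Z_T(s)\le\E\log\Gamma+\big(\E R_\vartheta\cdot\E\,\Gamma^{-1}\big)^{1/2}.
$$
Now $\E\log\Gamma=\log C_3+(\Lambda-sa)T$, and the law of $\Gamma$ does not depend on $\vartheta$. By (\ref{choice}) we can choose first $T$ and then $\vartheta$ so that $\zeta_T<0$.

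Finally, $\zeta_t$ is subadditive for an isotropic flow. Indeed
$$
Z_{t+t'}(s)\le\int\omega_s(D\phi_t(x))\,\omega_s\big(D\phi_{t,t+t'}(\phi_t(x))\big)\,\dd x.
$$
Conjugating $\phi_{t,t+t'}$ by an independent uniformly distributed element of $O(d+1)$ does not change the law of the right side. Averaging over this element turns the right side into the product of $Z_t(s)$ and a copy of $Z_{t'}(s)$. So Jensen's inequality gives $\zeta_{t+t'}\le\zeta_t+\zeta_{t'}$, and
$$
p(d-s)=p(s)\le\zeta_T/T<0.
$$
Theorem \ref{thm-loss}, applied with the exponents $d-s$ and $s$, gives the remaining assertions of Theorem \ref{thm-sphere}. \hfill$\Box$

\begin{remark}\label{rem-phases}
For $d=3$ formula (\ref{exponents}) gives $\lambda_1=\frac32-a$ and $\lambda_2=-a$, and (\ref{Lambda}) gives $\Lambda/s\to\frac54$ as $s\uparrow\frac32$. The family (\ref{spheresde}) thus has three different regimes.
\begin{itemize}
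\item For $0<a<1$ we have $\Delta=\Delta^->\frac32$, and volume persists by Corollary \ref{cor}.
\item For $\frac54<a<\frac32$ and large $\vartheta$, the flow is chaotic but small balls lose their volume with probability close to one.
\item For $a>\frac32$ the top exponent is negative.
\end{itemize}
The middle regime cannot be detected from first moments. The processes $\log J_t$ and $\log G_t$ are independent Brownian motions with drift, and $\omega_s(H_t)\ge G_t$. So for $1<s<\frac32$ and $a<\frac32$
$$
\frac1t\log\E Z_t(s)\ge\Lambda-as\Big(1-\frac s3\Big)\ge\frac{15}8-\frac{3a}4>0.
$$
Thus $\E Z_t(s)$ grows exponentially even for those $s$ at which $p(s)<0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bax84}
P.~Baxendale.
\newblock Brownian motions in the diffeomorphism group I.
\newblock {\em Compositio Math.}, 53:19--50, 1984.

\bibitem{BD09}
P.~Baxendale and G.~Dimitroff.
\newblock Uniform shrinking and expansion under isotropic Brownian flows.
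\newblock arXiv:0901.4414, 2009.

\bibitem{BH86}
P.~Baxendale and T.~E. Harris.
\newblock Isotropic stochastic flows.
\newblock {\em Ann. Probab.}, 14:1155--1179, 1986.

\bibitem{BS88}
P.~Baxendale and D.~W. Stroock.
\newblock Large deviations and stochastic flows of diffeomorphisms.
\newblock {\em Probab. Theory Related Fields}, 80:169--215, 1988.

\bibitem{BGH04}
J.~Bec, K.~Gaw\c{e}dzki, and P.~Horvai.
\newblock Multifractal clustering in compressible flows.
\newblock {\em Phys. Rev. Lett.}, 92:224501, 2004.

\bibitem{BKRS}
V.~I. Bogachev, N.~V. Krylov, M.~R\"ockner, and S.~V. Shaposhnikov.
\newblock {\em Fokker--Planck--Kolmogorov Equations}.
\newblock American Mathematical Society, Providence, RI, 2015.

\bibitem{BoD96}
C.~Bonatti and L.~J. D\'{\i}az.
\newblock Persistent nonhyperbolic transitive diffeomorphisms.
\newblock {\em Ann. of Math.}, 143:357--396, 1996.

\bibitem{CSS99}
M.~Cranston, M.~Scheutzow, and D.~Steinsaltz.
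\newblock Linear expansion of isotropic Brownian flows.
\newblock {\em Electron. Comm. Probab.}, 4:91--101, 1999.

\bibitem{DL88}
R.~W.~R. Darling and Y.~Le~Jan.
\newblock The statistical equilibrium of an isotropic stochastic flow with negative Lyapunov exponents is trivial.
\newblock {\em Lecture Notes in Math.}, 1321:175--185, 1988.

\bibitem{De98}
A.~Debussche.
\newblock Hausdorff dimension of a random invariant set.
\newblock {\em J. Math. Pures Appl.}, 77:967--988, 1998.

\bibitem{DS09}
G.~Dimitroff and M.~Scheutzow.
\newblock Dispersion of volume under the action of isotropic Brownian flows.
\newblock {\em Stochastic Process. Appl.}, 119:588--601, 2009. arXiv:0811.0276.

\bibitem{DO80}
A.~Douady and J.~Oesterl\'e.
\newblock Dimension de Hausdorff des attracteurs.
\newblock {\em C. R. Acad. Sci. Paris S\'er. A}, 290:1135--1138, 1980.

\bibitem{Fa88}
K.~J. Falconer.
\newblock The Hausdorff dimension of self-affine fractals.
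\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 103:339--350, 1988.

\bibitem{JJ14}
E.~J\"arvenp\"a\"a, M.~J\"arvenp\"a\"a, A.~K\"aenm\"aki, H.~Koivusalo, \"O.~Stenflo, and V.~Suomala.
\newblock Dimensions of random affine code tree fractals.
\newblock {\em Ergodic Theory Dynam. Systems}, 34:854--875, 2014.

\bibitem{Ku90}
H.~Kunita.
\newblock {\em Stochastic Flows and Stochastic Differential Equations}.
\newblock Cambridge University Press, Cambridge, 1990.

\bibitem{LY88}
F.~Ledrappier and L.-S. Young.
\newblock Dimension formula for random transformations.
\newblock {\em Comm. Math. Phys.}, 117:529--548, 1988.

\bibitem{LeJ85}
Y.~Le~Jan.
\newblock On isotropic Brownian motions.
\newblock {\em Z. Wahrsch. Verw. Gebiete}, 70:609--620, 1985.

\bibitem{LeJ87}
Y.~Le~Jan.
\newblock \'Equilibre statistique pour les produits de diff\'eomorphismes al\'eatoires ind\'ependants.
\newblock {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 23:111--120, 1987.

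\bibitem{Ma95}
P.~Mattila.
\newblock {\em Geometry of Sets and Measures in Euclidean Spaces}.
\newblock Cambridge University Press, Cambridge, 1995.

\bibitem{Pl72}
V.~A. Pliss.
\newblock On a conjecture of Smale.
\newblock {\em Differ. Uravn.}, 8:268--282, 1972.

\bibitem{Ra99}
O.~Raimond.
\newblock Flots browniens isotropes sur la sph\`ere.
\newblock {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 35:313--354, 1999.

\end{thebibliography}

\end{document}
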